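# Every tilting module over an algebra arises from a ring epimorphism after adjoining one variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angeleri Hügel and Sánchez characterized, by a Hom-vanishing condition, the tilting modules of projective dimension at most one that are equivalent to $S\oplus S/R$ for an injective ring epimorphism $R\to S$. We show that, for an algebra $R$ over a field, adjoining one free variable removes both this condition and the restriction on the projective dimension. Every $n$-tilting module is equivalent to $S\oplus (S/R)^{\otimes_R n}$, and even to $S$ itself, for an injective homological universal localization $R\langle x\rangle\to S$. We prove a converse, and we show that neither the free variable nor the base field can be dropped.

## 1. Introduction

Modules are right modules unless stated otherwise. Let $n\ge1$. An $R$-module $T$ is *$n$-tilting* if

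- $\operatorname{pd}T\le n$;
- $\operatorname{Ext}^i_R(T,T^{(I)})=0$ for all $i\ge1$ and all sets $I$;
- there is an exact sequence $0\to R\to T_0\to\dots\to T_n\to0$ with all $T_i\in\operatorname{Add}T$.

Here $\operatorname{Add}T$ consists of the summands of direct sums of copies of $T$. For a class $\mathcal S$ of modules put
$$\mathcal S^\perp=\{M:\operatorname{Ext}^i_R(A,M)=0\text{ for all }A\in\mathcal S,\ i\ge1\}.$$
Tilting modules $T,T'$ are *equivalent* if $T^\perp=T'^\perp$, or equivalently if $\operatorname{Add}T=\operatorname{Add}T'$. A ring epimorphism $\Lambda\to S$ is *homological* if $\operatorname{Tor}^\Lambda_i(S,S)=0$ for all $i\ge1$.

### Known results

Angeleri Hügel and Sánchez [AS1, Theorems 2.5 and 2.10] proved the following over any ring.

> If $R\to S$ is an injective ring epimorphism with $\operatorname{Tor}_1^R(S,S)=0$ and $\operatorname{pd}S_R\le1$, then $S\oplus S/R$ is 1-tilting. A 1-tilting module $T$ is equivalent to one of this form if and only if the sequence $0\to R\to T_0\to T_1\to0$ can be chosen with $\operatorname{Hom}_R(T_1,T_0)=0$.

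They also showed that all tilting modules over Dedekind domains and classical maximal orders arise from universal localization. On the other hand, the Lukas tilting module does not arise from a ring epimorphism, and in general neither does the Fuchs divisible module.

Later work determined the reach of this construction.

- Over a hereditary ring it gives exactly the *minimal* tilting modules [AMV2]. For tame hereditary algebras these are determined in [AS2, ACa].
- Every 1-tilting module has an associated universal localization of $R$ [AA], but is not in general recovered from it. In the other direction, every universal localization comes from a partial silting module [MŠ].
- A good 1-tilting module $T$ gives a homological epimorphism starting from $\operatorname{End}T$ [CX1]. The corresponding statement fails for $n\ge2$ [CX2].

To my knowledge, no earlier result realizes all tilting modules over an arbitrary algebra by ring epimorphisms, even for $n=1$.

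### New results

Let $R\ne0$ be an algebra over a field $k$. No finiteness assumption is made. Let
$$\Lambda=R\langle x\rangle=R*_kk[x]$$
be the algebra obtained by adjoining one variable that commutes only with $k$.

**Theorem A.** *Let $T$ be any $n$-tilting $R$-module. There is a universal localization $\lambda:\Lambda\to S$ at a set of square matrices with the following properties, where $C=S/R$.*

1. *$\lambda$ is an injective homological ring epimorphism, and $\operatorname{pd}S_\Lambda\le n$.*
2. *Both $S_R$ and $S\oplus C^{\otimes_R n}$ are $n$-tilting $R$-modules equivalent to $T$. The sequence*
$$0\to R\to S\to C\otimes_RS\to\dots\to C^{\otimes_R(n-1)}\otimes_RS\to C^{\otimes_Rn}\to0 \tag{1}$$
*is exact, and all its terms after $R$ lie in $\operatorname{Add}T$.*
3. *$T^\perp$ is the class of $R$-module summands of $S$-modules. The left $R$-module $S$ is faithfully flat, and $M\to M\otimes_RS$ is a special $T^\perp$-preenvelope of every $R$-module $M$.*
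4. *If $n=1$, then $S\oplus S/\Lambda$ is a 1-tilting $\Lambda$-module whose restriction to $R$ is a tilting module equivalent to $T$.*

*The localizations $\lambda=\lambda_T$ can be chosen simultaneously for all $T$ so that $T^\perp\subseteq T'^\perp$ if and only if $\lambda_T$ factors through $\lambda_{T'}$. If $T$ has a finite resolution by finitely generated projective modules, then (1)–(4) can also be achieved by inverting a single matrix.*

Part (4) says that every 1-tilting module over an algebra, including the Lukas and Fuchs modules, is equivalent to the restriction of a tilting module constructed in [AS1]. The last paragraph embeds the poset of all tilting classes over $R$ in the poset of homological epimorphisms starting from $R\langle x\rangle$.

There is also a converse.

**Theorem B.** *Let $T$ be an $R$-module.*

1. *$T$ is 1-tilting if and only if $\operatorname{Add}T=\operatorname{Add}(S\oplus S/R)$ for an injective ring epimorphism $\Lambda\to S$ with $\operatorname{Tor}_1^\Lambda(S,S)=0$ and $\operatorname{pd}S_\Lambda\le1$.*
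2. *$T$ is $n$-tilting if and only if $\operatorname{Add}T=\operatorname{Add}(S\oplus(S/R)^{\otimes_Rn})$ for a ring epimorphism $\Lambda\to S$ such that $\operatorname{Tor}_1^\Lambda(S,S)=0$, the left $R$-module $S$ is faithfully flat, and the right $R$-modules $(S/R)^{\otimes_Ri}$, $i\ge1$, have projective dimension at most $n$.*

Unlike the theorem of [AS1], these results assume a base field. The next theorem shows that the field and the free variable are both needed. Over a domain, let $\delta$ denote the Fuchs 1-tilting module, for which $\delta^\perp$ is the class of divisible modules.

**Theorem C.**

1. *Over every field there is a commutative algebra $R$ with a 1-tilting module $T$ such that no ring epimorphism $R[X]\to S\ne0$ has $S_R\in\operatorname{Add}T$. Here $X$ is any set of central variables, possibly empty.*
2. *There is a ring $R$ with 16 elements and a finite 1-tilting module $T$ such that no ring extension $R\subseteq S$ has $S_R\in\operatorname{Add}T$.*
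3. *Let $R$ be a valuation domain with quotient field $F$. Then $\delta$ is equivalent to $S\oplus S/R$ for some ring extension $R\subseteq S$ if and only if $R$ contains a field or $\operatorname{pd}F_R\le1$.*

### The idea

Consider divisibility by an element $a\in R$. Instead of inverting $a$, adjoin a variable $h$ and invert $ha$. If $ha$ acts bijectively on $M$, then $Ma=M$. Conversely, if $Ma=M$, we can let $h$ act as a $k$-linear section of $a$.

In general we adjoin generic contracting homotopies and invert the matrices $hd+dh$, in the spirit of Jouanolou's trick (§5). Section 4 encodes all the required variables in one. Section 3 shows that the homological properties of the localization then follow automatically.

## 2. Facts used

For a class $\mathcal B$ put ${}^{\perp_1}\mathcal B=\{A:\operatorname{Ext}^1_R(A,\mathcal B)=0\}$. A *special $\mathcal B$-preenvelope* is a monomorphism into a module of $\mathcal B$ with cokernel in ${}^{\perp_1}\mathcal B$. Note that any module $T'$ with $\operatorname{Add}T'=\operatorname{Add}T$ is $n$-tilting if $T$ is.

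**(F1)** [Sch, Theorems 4.1, 4.7, 4.8]. If $\Lambda\to S$ is a ring epimorphism, then the $S$-modules form a full subcategory of the $\Lambda$-modules. It is closed under extensions if $\operatorname{Tor}_1^\Lambda(S,S)=0$. For any set $\Sigma$ of square matrices over $\Lambda$ there is a universal homomorphism $\Lambda\to\Lambda_\Sigma$ making them invertible. This *universal localization* is a ring epimorphism with vanishing $\operatorname{Tor}_1$.

**(F2)** [Si]. A ring epimorphism maps central elements to central elements. Its target is commutative if its source is.

**(F3)** [AC], [GT, §5.1]. Let $T$ be $n$-tilting, $\mathcal B=T^\perp$ and $\mathcal A={}^{\perp_1}\mathcal B$. Then $\mathcal A\cap\mathcal B=\operatorname{Add}T$, and all modules in $\mathcal A$ have projective dimension at most $n$.

**(F4)** [BH, BŠ]. If $T$ is $n$-tilting, then $T^\perp=\mathcal S^\perp$ for a set $\mathcal S$ of modules having resolutions by finitely generated projective modules. Such modules also have resolutions by finitely generated free modules, possibly of infinite length.

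Until §7, $R$ is a nonzero $k$-algebra and $\Lambda=R\langle x\rangle$. A $\Lambda$-module is an $R$-module together with an arbitrary $k$-linear operator. The ring $\Lambda$ is the tensor ring over $R$ of the bimodule $RxR\cong R\otimes_kR$. Its component of degree $d$ in $x$ is $R^{\otimes_k(d+1)}$. In particular, $\Lambda$ is free as a left and as a right $R$-module.

## 3. Restriction to $R$

In this section $\lambda:\Lambda\to S$ is a ring epimorphism with $\operatorname{Tor}_1^\Lambda(S,S)=0$. By (F2), $S$ is a $k$-algebra. Let $C$ be the cokernel of $R\to S$, and let $\eta_M:M\to M\otimes_RS$ be the natural map. Write $\operatorname{Res}S$ for the class of $R$-module summands of $S$-modules.

**Lemma 3.1.** *Let $L,N$ be $\Lambda$-modules and let $M$ be an $R$-module.*

*(a) The restriction map $\operatorname{Ext}^1_\Lambda(L,N)\to\operatorname{Ext}^1_R(L,N)$ is surjective. If $L,N$ are $S$-modules, then every $R$-module extension of $L$ by $N$ underlies an $S$-module extension.*

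*(b) $\operatorname{Ext}^i_\Lambda(L,N)\cong\operatorname{Ext}^i_R(L,N)$ for $i\ge2$.*

*(c) If $\eta_M$ is injective, then $M\otimes_RC\in{}^{\perp_1}\operatorname{Res}S$.*

*(d) If $M\in{}^{\perp_1}\operatorname{Res}S$, then $M\otimes_RS$ is a projective $S$-module.*

*(e) If $R\to S$ is injective, then so is $\lambda$.*

*Proof.* (a) Split a given extension $k$-linearly and let $x$ act diagonally on the middle term. This gives an extension of $\Lambda$-modules. The second assertion follows from (F1).

(b) Use the standard exact sequence for a module over a tensor ring,
$$0\to L\otimes_k\Lambda\to L\otimes_R\Lambda\to L\to0,$$
whose first map is $l\otimes f\mapsto lx\otimes f-l\otimes xf$. Its first term is a free $\Lambda$-module. Since ${}_R\Lambda$ is free, $\operatorname{Ext}^i_\Lambda(L\otimes_R\Lambda,N)\cong\operatorname{Ext}^i_R(L,N)$. The long exact sequence gives the claim.

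(c) Let $N$ be an $S$-module. Every $R$-map $M\to N$ extends along $\eta_M$. Therefore $\operatorname{Ext}^1_R(M\otimes_RC,N)$ is the kernel of
$$\operatorname{Ext}^1_R(M\otimes_RS,N)\to\operatorname{Ext}^1_R(M,N).$$
By (a), an element of this kernel is represented by an exact sequence of $S$-modules $0\to N\to E\to M\otimes_RS\to0$. As it lies in the kernel, $\eta_M$ lifts to an $R$-map $M\to E$. The induced $S$-map $M\otimes_RS\to E$ splits the sequence.

(d) The functor $\operatorname{Hom}_S(M\otimes_RS,-)\cong\operatorname{Hom}_R(M,-)$ is exact on $S$-modules.

(e) Let $0\ne f\in\Lambda$ have degree $d$ in $x$, with top component $f_d\in R^{\otimes_k(d+1)}$. Put
$$N=\bigoplus_{j=1}^{d+1}S^{\otimes_kj}.$$
Let $R$ act on the last tensor factor. Let $x$ act by $v\mapsto v\lambda(x)+v\otimes1$, where the second term is omitted for $j=d+1$.

The $\Lambda$-submodules $\bigoplus_{j\ge l}S^{\otimes_kj}$ form a finite filtration whose factors are $S$-modules. By (F1), the action of $\Lambda$ on $N$ factors through $\lambda$. The component of $1\cdot f$ in $S^{\otimes_k(d+1)}$ is the image of $f_d$. It is nonzero because $k$ is a field and $R\subseteq S$. Hence $\lambda(f)\ne0$. ∎

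**Proposition 3.2.** *Suppose that $\mathcal B:=\operatorname{Res}S$ equals $\mathcal S^\perp$ for some class $\mathcal S$ of $R$-modules. Put $\mathcal A={}^{\perp_1}\mathcal B$. Then:*

*(a) $\eta_M$ is a special $\mathcal B$-preenvelope for every $M$;*

*(b) $\mathcal A\cap\mathcal B=\operatorname{Add}S_R$;*

*(c) $S$ is a faithfully flat left $R$-module;*

*(d) $\lambda$ is injective and homological, and $\operatorname{pd}S_\Lambda\le\max(1,\operatorname{pd}S_R)$.*

*Proof.* The class $\mathcal B=\mathcal S^\perp$ contains the injective modules and is closed under cokernels of monomorphisms. By dimension shifting, $\operatorname{Ext}^i_R(\mathcal A,\mathcal B)=0$ for all $i\ge1$.

(a) The module $M$ embeds in an injective $R$-module, hence in an $S$-module. This embedding factors through $\eta_M$, so $\eta_M$ is injective. Now apply Lemma 3.1(c).

(b) By Lemma 3.1(a), $S\in\mathcal A$. Both $\mathcal A$ and $\operatorname{Res}S$ are closed under direct sums and summands, so $\operatorname{Add}S\subseteq\mathcal A\cap\mathcal B$.

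Conversely, let $M\in\mathcal A\cap\mathcal B$. Then $\eta_M$ splits by (a), and $M\otimes_RS$ is a projective $S$-module by Lemma 3.1(d). Thus $M\in\operatorname{Add}S_R$.

(c) The dual $S^*=\operatorname{Hom}_k({}_SS,k)$ is an injective right $S$-module. Lemma 3.1(a) gives $\operatorname{Ext}^1_R(\mathcal B,S^*)=0$. An embedding of $S^*$ in an injective $R$-module has cokernel in $\mathcal B$, so it splits. Thus $S^*$ is injective over $R$, which means that ${}_RS$ is flat. It is faithfully flat because all $\eta_M$ are injective.

(d) Injectivity follows from (a) and Lemma 3.1(e). The dimension bound follows from Lemma 3.1(b). For $i\ge2$,
$$\operatorname{Hom}_k(\operatorname{Tor}_i^\Lambda(S,S),k)\cong\operatorname{Ext}^i_\Lambda(S,S^*)\cong\operatorname{Ext}^i_R(S,S^*)=0,$$
because $S\in\mathcal A$ and $S^*\in\mathcal B$. ∎

## 4. One variable encodes many operators

In this section $R\ne k$. An *operator* is a $k$-linear endomorphism. Operators act on the right and are composed from left to right.

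The first lemma is a version of a classical device for embedding algebras in algebras with few generators; compare [Be, Lemma 17] and [Me].

**Lemma 4.1.** *Let $B$ be a $k$-algebra and $V$ a $B$-module containing a free submodule of rank $\dim_kV$. Let $(b_i)$ be a linearly independent family in $B$, and let $(H_i)$ be any family of operators on $V$ with the same index set. Then there are operators $Y,Z$ with $Yb_iZ=H_i$ for all $i$.*

*Proof.* Identify the free submodule with $V\otimes_kB$, and put $vY=v\otimes1$. The sum of the subspaces $V\otimes b_i$ is direct. Define $(v\otimes b_i)Z=vH_i$, and extend $Z$ linearly to $V$. ∎

**Lemma 4.2.** *There are elements $t,y,z\in\Lambda$ with the following property. Let $V$ be an $R$-module of infinite $k$-dimension $\kappa$ that contains a free submodule of rank $\kappa$. For any operators $\Theta_1,\Theta_2,\Theta_3$ on $V$, the action of $x$ on $V$ can be chosen so that $t,y,z$ act as $\Theta_1,\Theta_2,\Theta_3$.*

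*Proof.* Fix, once and for all, an element $r\in R\setminus k$ and an injection $\nu:\{1,2,3\}\times\{1,\dots,9\}^2\to\mathbb N$.

*Step 1: decomposing $V$.* Partition an $R$-basis of the free submodule into five sets of size $\kappa$. Let $W_6,W_7,W_8,W_9$ be the $k$-spans of four of them, and put $W_j=W_{10-j}\,r$ for $1\le j\le4$.

Since $1,r$ are linearly independent, the sum of these eight subspaces is direct, and $r:W_{10-j}\to W_j$ is bijective. Choose a complement $W_5$ of their sum in $V$. It has dimension $\kappa$, because of the unused fifth set.

Identify all the $W_j$ with one vector space $W$ in such a way that the four maps $r:W_{10-j}\to W_j$ become identities. Operators on $V=W^9$ are then $9\times9$ matrices of operators on $W$. Let $e_{ij}$ be the matrix unit mapping $W_i$ to $W_j$, and let operators on $W$ act diagonally on $V$. We have
$$e_{i,10-j}\,r=e_{ij}\qquad(1\le i\le9,\ 1\le j\le4). \tag{2}$$

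*Step 2: choosing $x$.* Choose an operator $c_8$ that makes $W$ a free module of rank $\kappa$ over a polynomial ring in one variable. By Lemma 4.1 there are operators $c_7,c_9$ on $W$ such that $c_7c_8^{\nu(l,i,j)}c_9$ is the $(i,j)$ entry of $\Theta_l$ for all $l,i,j$. Let $x$ act as $J+D$, where
$$J=\sum_{i=1}^8e_{i,i+1},\qquad D=c_7e_{17}+c_8e_{18}+c_9e_{19}.$$
Since $JD=D^2=0$, we have $x^m=J^m+DJ^{m-1}$ for $m\ge1$. Since $DJ^3=0$, it follows that $x^m=J^m$ for $m\ge4$.

*Step 3: recovering the $\Theta_l$.* Using (2) and $x^8=e_{19}$, we obtain successively
$$e_{11}=x^8r,\qquad e_{1j}=e_{11}x^{j-1}\ \ (5\le j\le9),\qquad e_{1j}=e_{1,10-j}\,r\ \ (2\le j\le4),$$
$$D=e_{11}x-e_{12},\qquad J=x-D.$$
As $J^{9-i}=\sum_{l=1}^ie_{l,l+9-i}$, we get recursively, for $i=2,\dots,9$,
$$e_{i1}=\Big(J^{9-i}-\sum_{l<i}e_{l1}e_{1,l+9-i}\Big)r.$$
Finally,
$$e_{ij}=e_{i1}e_{1j},\qquad c_m=\sum_{i=1}^9e_{i1}De_{mi}\ \ (m=7,8,9),\qquad\Theta_l=\sum_{i,j}c_7c_8^{\nu(l,i,j)}c_9\,e_{ij}.$$
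Successive substitution expresses $\Theta_1,\Theta_2,\Theta_3$ as noncommutative polynomials in $r$ and $x$. These polynomials depend neither on $V$ nor on the $\Theta_l$. They are the required elements $t,y,z$. ∎

Fix these elements and a $k$-basis of $R$. Let $I$ be the set of pairs $(a,p)$, where $a$ belongs to the basis and $p\in k[s]$ is monic and irreducible. There are $\max(|k|,\aleph_0)$ such polynomials, so
$$|I|=\max(|R|,\aleph_0).$$
For $\iota=(a,p)\in I$ consider the expression
$$u_\iota=y\,a\,p(t)^{-1}z.$$
It defines an operator on every $\Lambda$-module on which $p(t)$ acts bijectively.

**Proposition 4.3.** *Let $M$ be an $R$-module containing a copy of $R_R$, and let $(H_\iota)_{\iota\in I}$ be operators on $M$. There are a nonzero vector space $K$ and a $\Lambda$-module structure on the $R$-module $M\otimes_kK$ such that every $p(t)$ acts bijectively and every $u_\iota$ acts as $H_\iota\otimes1$.*

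*Proof.* Choose an infinite cardinal $\kappa\ge\max(|M|,|k|)$. Put $K=k(s)^{(\kappa)}$, $V=M\otimes_kK$ and $B=R\otimes_kk(s)$. Then $V$ is a $B$-module of $k$-dimension $\kappa$. Its submodule $R\otimes_kK$ is free of rank $\kappa$ over both $B$ and $R$.

By uniqueness of partial fractions, the elements $a\otimes p(s)^{-1}$, for $(a,p)\in I$, are linearly independent over $k$. Lemma 4.1 gives operators $Y,Z$ with
$$Y\,(a\otimes p(s)^{-1})\,Z=H_{(a,p)}\otimes1\qquad\text{for all }(a,p)\in I.$$
By Lemma 4.2 we can choose the action of $x$ so that $t,y,z$ act as $1\otimes s,\ Y,\ Z$. ∎

## 5. The localization

We continue to assume $R\ne k$. Let $\mathcal P$ be a set of representatives of the isomorphism classes of modules having a resolution by finitely generated free modules. Then $|\mathcal P|\le\max(|R|,\aleph_0)$.

For each $A\in\mathcal P$ fix such a resolution, of finite length if possible. Applying $\operatorname{Hom}_R(-,M)$ gives a complex of row vectors
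$$M^{m_0}\xrightarrow{d_1}M^{m_1}\xrightarrow{d_2}M^{m_2}\to\cdots \tag{3}$$
with cohomology $\operatorname{Ext}^*_R(A,M)$. Here $d_i=d_i^A$ is an $m_{i-1}\times m_i$ matrix over $R$, and $d_id_{i+1}=0$. Matrices of size zero are allowed.

For every $A\in\mathcal P$ and $i\ge1$, choose an $m_i\times m_{i-1}$ matrix $h_i=h_i^A$ whose entries are expressions $u_\iota$. Do this so that no index $\iota$ is used twice in the whole collection. This is possible because $|I|=\max(|R|,\aleph_0)$. Put
$$\varphi_i^A=h_id_i+d_{i+1}h_{i+1}\qquad(i\ge1).$$

We want to invert these square matrices. To replace them by matrices over $\Lambda$, we use the standard linearization from the theory of universal localization. Each entry of $\varphi_i^A$ is a finite sum of terms $f\,p(t)^{-1}g$ with $f,g\in\Lambda$. Hence we can write
$$\varphi_i^A=\alpha\Delta^{-1}\beta,$$
where $\alpha,\beta$ are matrices over $\Lambda$, and $\Delta$ is diagonal with one entry $p(t)$ for each term. Fix such an expression and put
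$$\Phi_i^A=\begin{pmatrix}\Delta&\beta\\ \alpha&0\end{pmatrix}.$$
Over any ring in which $\Delta$ is invertible, block elimination shows that $\Phi_i^A$ is invertible if and only if $\varphi_i^A$ is.

For $\mathcal S\subseteq\mathcal P$, let $\Sigma(\mathcal S)$ consist of the matrices $\Phi_i^A$ and the elements $p(t)$ occurring in $h_i^A$, for all $A\in\mathcal S$ and $i\ge1$. Define
$$S(\mathcal S)=\Lambda_{\Sigma(\mathcal S)}.$$
By the universal property, a $\Lambda$-module is an $S(\mathcal S)$-module exactly when these elements $p(t)$, and all $\varphi_i^A$ with $A\in\mathcal S$, act bijectively.

**Theorem 5.1.** *For every $\mathcal S\subseteq\mathcal P$ we have $\operatorname{Res}S(\mathcal S)=\mathcal S^\perp$. Consequently, all conclusions of Proposition 3.2 hold for $\Lambda\to S(\mathcal S)$.*

*Proof.* Let $N$ be an $S(\mathcal S)$-module, and let $A\in\mathcal S$ and $i\ge1$. We have
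$$\varphi_id_{i+1}=d_{i+1}h_{i+1}d_{i+1}=d_{i+1}\varphi_{i+1}.$$
Suppose that $v\in N^{m_i}$ satisfies $vd_{i+1}=0$, and write $v=w\varphi_i$. Then $wd_{i+1}\varphi_{i+1}=0$, so $wd_{i+1}=0$. Therefore $v=(wh_i)d_i$. This proves $\operatorname{Ext}^i_R(A,N)=0$. Hence $\operatorname{Res}S(\mathcal S)\subseteq\mathcal S^\perp$.

Conversely, let $M\in\mathcal S^\perp$. We must show that $M$ is a summand of an $S(\mathcal S)$-module. After adding the injective hull of $R$ as a summand, we may assume that $M$ contains $R$.

For $A\in\mathcal S$, the complex (3) is exact in positive degrees. Choose vector space decompositions $M^{m_i}=Z^i\oplus L^i$ with $Z^i=\ker d_{i+1}$. For $i\ge1$ the map $d_i:L^{i-1}\to Z^i$ is bijective. Let $G_i:M^{m_i}\to M^{m_{i-1}}$ be its inverse on $Z^i$ and zero on $L^i$. Then
$$G_id_i+d_{i+1}G_{i+1}=1\qquad(i\ge1). \tag{4}$$

View $G_i=G_i^A$ as a matrix of operators on $M$. If $u_\iota$ is an entry of $h_i^A$ with $A\in\mathcal S$, let $H_\iota$ be the corresponding entry of $G_i^A$. For all other $\iota$ put $H_\iota=0$. This is well defined because no index was used twice.

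Proposition 4.3 makes $M\otimes_kK$ a $\Lambda$-module on which all $p(t)$ act bijectively. By (4), every $\varphi_i^A$ with $A\in\mathcal S$ acts as the identity. So $M\otimes_kK$ is an $S(\mathcal S)$-module. It has $M$ as an $R$-module summand. ∎

## 6. Proofs of Theorems A and B

### Proof of Theorem A

Put $\mathcal B=T^\perp$ and $\mathcal A={}^{\perp_1}\mathcal B$. If $R=k$, take $S=\Lambda$. Otherwise put
$$\mathcal S_T=\{A\in\mathcal P:\operatorname{Ext}^i_R(A,\mathcal B)=0\text{ for all }i\ge1\},\qquad S=S(\mathcal S_T).$$
By (F4), $\mathcal S_T^\perp=\mathcal B$. Thus $\operatorname{Res}S=\mathcal B$, trivially in the first case and by Theorem 5.1 in the second. The proof of parts (1)–(4) uses only this equality.

Part (3) follows from Proposition 3.2(a) and (c). By Proposition 3.2(b) and (F3),
$$\operatorname{Add}S_R=\mathcal A\cap\mathcal B=\operatorname{Add}T.$$
In particular $\operatorname{pd}S_R\le n$, and part (1) follows from Proposition 3.2(d).

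For part (2), put $C_0=R$ and $C_i=C^{\otimes_Ri}$. Proposition 3.2(a) shows that all $C_i$ lie in $\mathcal A$ and gives exact sequences
$$0\to C_i\to C_i\otimes_RS\to C_{i+1}\to0. \tag{5}$$
Their middle terms lie in $\mathcal A\cap\mathcal B$, and they splice to the sequence in part (2). For $j\ge1$, dimension shifting gives
$$\operatorname{Ext}^j_R(T,C_n)\cong\operatorname{Ext}^{j+n}_R(T,R)=0.$$
Thus $C_n\in\mathcal A\cap\mathcal B=\operatorname{Add}T$, which proves part (2).

Now let $n=1$. By part (1) and [AS1, Theorem 2.5], $S\oplus S/\Lambda$ is a tilting $\Lambda$-module. For an $S$-module $N$, the map $\operatorname{Hom}_\Lambda(S,N)\to N$ is onto and $\operatorname{Ext}^1_\Lambda(S,N)=0$. Hence $\operatorname{Ext}^1_\Lambda(S/\Lambda,N)=0$, and Lemma 3.1(a) gives $S/\Lambda\in\mathcal A$. Since $\operatorname{pd}T\le1$, the class $\mathcal B$ is closed under quotients, so $S/\Lambda\in\mathcal B$. Thus $S/\Lambda\in\operatorname{Add}T$, which proves part (4).

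The last two assertions are trivial for $R=k$, so let $R\ne k$. If $T^\perp\subseteq T'^\perp$, then $\Sigma(\mathcal S_{T'})\subseteq\Sigma(\mathcal S_T)$, so $\lambda_T$ factors through $\lambda_{T'}$. Conversely, such a factorization gives
$$T^\perp=\operatorname{Res}S(\mathcal S_T)\subseteq\operatorname{Res}S(\mathcal S_{T'})=T'^\perp.$$

Finally, suppose that $T$ has a finite resolution by finitely generated projectives. By adding contractible complexes, starting in the top degree, we can make its terms in positive degrees free. So for some finitely generated projective $P$, the module $A=T\oplus P$ has a finite resolution by finitely generated free modules.

Since $A^\perp=T^\perp$, we may use $S=S(\{A\})$. The set $\Sigma(\{A\})$ is finite, and inverting it amounts to inverting the block diagonal sum of its members. ∎

### Proof of Theorem B

The "only if" parts follow from Theorem A and its proof. Indeed, the modules $C_i$ lie in $\mathcal A$, so they have projective dimension at most $n$ by (F3). We prove the "if" parts, writing $C=S/R$.

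(1) Since $\Lambda_R$ is free, $\operatorname{pd}S_R\le1$, and hence $\operatorname{pd}C_R\le1$. By Lemma 3.1(a) and (c), the functor $\operatorname{Ext}^1_R(S\oplus C,-)$ vanishes on $S$-modules. Being right exact, it also vanishes on their $R$-module quotients. These include all direct sums of copies of $S\oplus C$. Together with $0\to R\to S\to C\to0$, this shows that $S\oplus C$ is 1-tilting. Hence so is $T$.

(2) For every $M$, the map $\eta_M\otimes_RS$ is a split monomorphism. By faithful flatness, $\eta_M$ is injective. So the sequences (5) are exact, and Lemma 3.1(c) and (d) show that every $C_i\otimes_RS$ is a projective $S$-module. By flatness,
$$\operatorname{Ext}^j_R(C_i,N)\cong\operatorname{Ext}^j_S(C_i\otimes_RS,N)=0$$
for every $S$-module $N$ and all $j\ge1$, $i\ge0$.

The module $S$ is an extension of $C_1$ by $R$. Therefore $\operatorname{pd}S_R\le n$, and $\operatorname{Ext}^j_R(S,-)$ vanishes on direct sums of copies of $S$ for $j\ge1$. Dimension shifting along (5) gives
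$$\operatorname{Ext}^1_R(C_{n+1},C_n)\cong\operatorname{Ext}^{n+1}_R(C_{n+1},R)=0.$$
Thus $C_n$ is a summand of $C_n\otimes_RS$ and lies in $\operatorname{Add}S_R$. Splicing the sequences (5) for $i<n$ now shows that $S_R$ is $n$-tilting. Since $\operatorname{Add}T=\operatorname{Add}(S\oplus C_n)=\operatorname{Add}S_R$, so is $T$. ∎

The results extend beyond tilting modules.

**Corollary 6.1.**

*(a) For every nonzero silting $R$-module $T$ there is a ring epimorphism $R\langle x\rangle\to S$ with*
$$\operatorname{Add}T=\operatorname{Add}S_R=\operatorname{Add}\big(S\oplus\operatorname{coker}(R\to S)\big).$$

*(b) If $R$ is right noetherian, there is an injective homological universal localization $R\langle x\rangle\to S$ such that ${}_RS$ is faithfully flat and $\operatorname{Add}S_R$ is the class of injective $R$-modules.*

*Proof.* (a) A silting module $T$ is 1-tilting over $\bar R=R/\operatorname{ann}T$ [AMV1, §3]. Apply Theorem A to $\bar R$, and compose with the surjection $R\langle x\rangle\to\bar R\langle x\rangle$.

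(b) For $R=k$ take $S=\Lambda$. Otherwise $\mathcal P^\perp$ is the class of injective modules by Baer's criterion. Apply Theorem 5.1 with $\mathcal S=\mathcal P$. ∎

## 7. Proof of Theorem C

We use Kaplansky's theorem [Ka]: if the quotient field $F$ of a local domain has projective dimension at most one, then it is a countably generated module.

There are valuation domains with $\operatorname{pd}F>1$, both containing any given field and containing no field. To construct them, start with a trivially valued field $F_0=k$, or with $F_0=\mathbb Q$ and a $p$-adic valuation. Extend the valuation monomially to $F_0(X_\alpha:\alpha<\omega_1)$, making the value of $X_\alpha$ positive and larger than every element of the group generated by the preceding values. The value group has no countable cofinal subset, so $F$ is not countably generated over the valuation ring.

**(1)** Let $R$ be such a valuation domain containing $k$, and let $T=\delta$. Suppose that $R[X]\to S\ne0$ is a ring epimorphism with $S_R\in\operatorname{Add}\delta$. Then $S$ is divisible, and it is commutative by (F2). So every nonzero element of $R$ is invertible in $S$, and $S$ is a nonzero $F$-vector space. This gives $\operatorname{pd}F_R\le\operatorname{pd}S_R\le1$, a contradiction.

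**(2)** Let
$$R=\begin{pmatrix}\mathbb Z/4&\mathbb Z/2\\0&\mathbb Z/2\end{pmatrix}.$$
Let $e_1,e_2$ be its diagonal idempotents and $a$ its nonzero strictly upper triangular element. Left multiplication by $a$ gives an exact sequence
$$0\to e_2R\to e_1R\to U\to0.$$
Put $T=e_1R\oplus U$. For any $M$ we have $\operatorname{Ext}^1_R(T,M)\cong Me_2/Me_1a$, and this vanishes on $\operatorname{Add}T$. There is also an exact sequence $0\to R\to(e_1R)^2\to U\to0$. Thus $T$ is 1-tilting.

If $M\in\operatorname{Add}T$, then $Me_1$ is a free $\mathbb Z/4$-module and $Me_2=Me_1a$. So no nonzero module in $\operatorname{Add}T$ is killed by $2$. However, for any ring extension $R\subseteq S$, the summand $e_2S$ of $S_R$ is nonzero and killed by $2$. Hence $S_R\notin\operatorname{Add}T$.

**(3)** If $R$ contains a field, apply Theorem A. If $\operatorname{pd}F_R\le1$, take $S=F$ and use [AS1, Corollary 3.14].

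Conversely, suppose that $R$ contains no field and that $R\subseteq S$ is a ring extension with $S_R\in\operatorname{Add}\delta$. Then some prime number $p$ is a nonzero nonunit of $R$. Since $S_R$ is divisible and $p$ is central, $p$ is invertible in $S$.

We claim that every element of $S_R$ has a principal annihilator. Since $\delta^\perp=\{R/aR:a\in R\}^\perp$, [GT, Corollary 3.2.4] shows that $S_R$ is a summand of a module $M$ with a continuous well-ordered filtration $(M_\alpha)$ whose factors have the form $R/aR$, with $a=0$ allowed.

We prove the claim for elements of $M_\alpha$ by induction on $\alpha$. Only the successor step needs an argument. Let $m\in M_{\alpha+1}$. Since $R$ is a valuation domain, the image of $m$ in $M_{\alpha+1}/M_\alpha\cong R/aR$ has a principal annihilator $bR$. Then $mb\in M_\alpha$, and $\operatorname{ann}(m)=b\cdot\operatorname{ann}(mb)$ is principal by induction. This proves the claim.

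Now suppose that $0\ne s\in S$ has annihilator $aR\ne0$. Since $sp\ne0$, we have $p\notin aR$. Hence $a=pb$ for some $b\ne0$. From $sbp=0$ we get $sb=0$, so $b\in pbR$. This makes $p$ a unit of $R$, a contradiction.

Thus $S_R$ is torsion-free and divisible, so it is a nonzero $F$-vector space. It follows that $\operatorname{pd}F_R\le\operatorname{pd}S_R\le1$. ∎
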